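\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dia}{dia}

\title{A Short Construction of Sub-quadratic $(1+\eps)$-approximate\\ Euclidean Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andoni and Zhang showed that any $n$ points in a high-dimensional Euclidean space have a directed $(1+\eps)$-spanner, with non-metric Steiner nodes, whose size and construction time are $n^{2-\Omega(\eps^2)}$. We give a short, elementary proof of this theorem, with the optimal exponent $2-\Omega(\eps)$. It rests on one hash function, for which the probability that two points get equal values, times the probability that they get opposite values, does not depend on their distance.

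The same hash function gives an undirected spanner of size and construction time $n^{2-\Omega(\eps)}$, improving on their bound of $n^{2-\Omega(\eps^3)}$.
\end{abstract}

\section{Introduction}

A spanner of a finite metric is a sparse graph whose shortest paths reproduce the distances up to a multiplicative factor, called the stretch. Every $n$-point metric has a spanner with stretch $2k-1$ and $O(n^{1+1/k})$ edges \cite{ADDJS93}. Points in $\R^d$ admit stretch $1+\eps$ with $O(n)$ edges, but the hidden constant is exponential in $d$; see \cite{NS07}.

In high dimension, Har-Peled, Indyk and Sidiropoulos \cite{HIS13} used Locality-Sensitive Hashing (LSH) to obtain stretch $c$ with $n^{1+O(1/c^2)}$ edges, for large enough $c$. Andoni and Zhang \cite{AZ23} reached stretch $1+\eps$ with sub-quadratic size by allowing \emph{non-metric Steiner nodes}, that is, extra vertices that are not points of the space. They also showed that Steiner points in $\R^d$ do not suffice. Their main theorem gives a directed spanner in time $O(n^{2-\Omega(\eps^2)}\log\Delta)$, where $\Delta$ is the aspect ratio. From it they derive an undirected spanner with exponent $2-\Omega(\eps^3)$.

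Jayaram, Patel, Stein, Waingarten and Zhang \cite{JPSWZ26} improved the directed exponent to $2-\Omega(\eps)$ and proved a lower bound of $\widetilde\Omega(n^{2-O(\eps)})$ edges. For undirected spanners, the bound of \cite{AZ23} is the best we know of; see the recent overview in \cite{KP26}.

\subsection{Our contributions}

The construction in \cite{AZ23} is built from optimal data structures for nearest and furthest neighbor search. This suggests the following question.

\begin{question}
Can sub-quadratic $(1+\eps)$-spanners be constructed, in sub-quadratic time, from first principles?
\end{question}

Throughout, $P\subset\R^d$ has $n$ points, $n$ is large, $\|\cdot\|$ is the Euclidean norm, and $\Delta\ge2$ bounds the ratio of the largest to the smallest distance in $P$. A \emph{$(1+\eps)$-spanner} is a graph $H$ with non-negative edge lengths, on $P$ and a set of Steiner nodes, whose shortest path distance satisfies
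\[
\|p-q\|\le \dist_H(p,q)<(1+\eps)\|p-q\|\qquad\text{for all distinct }p,q\in P.
\]
Its \emph{size} is its number of edges and Steiner nodes. The notation $\tO$ hides factors polynomial in $\log n$ and $1/\eps$. Algorithms are randomized, use unit-cost real arithmetic, and succeed with probability $1-O(1/n)$.

\paragraph{Directed spanners.} We answer the question with a short proof of the following statement.

\begin{theorem}[See Section~\ref{sec:dir}]\label{thm:dir}
For $\eps\in(0,1)$, we can construct a directed $(1+\eps)$-spanner of $P$ of size $\tO(n^{2-\eps/100}\log\Delta)$, in time $\tO(nd+n^{2-\eps/100}\log\Delta)$.
\end{theorem}

For fixed $\eps$ the hidden factors can be absorbed in the exponent, so this contains the main theorem of \cite{AZ23}. (The term $nd$, needed to read the input, is left implicit there.) It can also replace that theorem in their algorithm for Earth-Mover Distance, although a faster algorithm for that problem is now known \cite{BCJW25}.

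\paragraph{Undirected spanners.} One further step removes the directions.

\begin{theorem}[See Section~\ref{sec:undir}]\label{thm:undir}
For $\eps\in(0,1)$, we can construct an undirected $(1+\eps)$-spanner of $P$ of size $\tO(n^{2-\eps/800}\log\Delta)$, in time $\tO(nd+n^{2-\eps/800}\log\Delta)$.
\end{theorem}

To our knowledge this bound is new. An undirected spanner is also a directed one with twice as many edges, so by \cite{JPSWZ26} the exponent is optimal up to the constant in front of $\eps$.

\subsection{Our techniques}

As in \cite{HIS13,AZ23}, we treat one distance scale at a time, hash the points so that near pairs share a bucket, and connect points of a bucket through Steiner nodes. The danger is that a bucket also contains a far pair, which would then be shortcut. To control this, \cite{AZ23} maps the data to a sphere, splits it into groups of size $n^{\Theta(\eps^2)}$, applies the asymmetric hashing of \cite{ALRW17}, and screens each bucket with a furthest neighbor data structure. We need none of these steps.

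\paragraph{Directed spanners: list the far pairs.} We hash to strings of signs. A pair gets equal strings with probability $n^{-x}$ and opposite strings with probability $n^{-(1-x)}$, where $x$ increases with the distance. If near means $x\le\alpha$ and far means $x>\beta$, then about $n^\alpha$ hash functions $F_i$ make each near pair equal, and about $n^{1-\beta}$ others $G_j$ make each far pair opposite. \emph{Every} pair is equal under $F_i$ and opposite under $G_j$ with probability exactly $1/n$. So all such pairs can be listed in time about $n^{2-(\beta-\alpha)}$, and the list includes all far pairs that share a bucket. What remains of a bucket is a complete bipartite graph with some known edges missing, and each missing edge costs only $O(\log n)$ spanner edges.

\paragraph{Undirected spanners: cluster each bucket.} Without directions, a Steiner node also joins points on the same side. Following \cite{AZ23}, we split the two sides into clusters whose diameters add up to at most twice the scale. The new point is the accounting. A pair at parameter $x$ costs roughly $n^{x}$ per shared bucket, and shares a bucket with probability $n^{-x}$, so the distance cancels a second time.

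\paragraph{Sources of the ideas.} The random signs are rounded random Fourier features \cite{RR07}, close to the binary codes of \cite{RL09}. Concatenating hash bits goes back to \cite{IM98}, and concatenating a random number of them appears in \cite{CK15}. Hashing for disagreement, and its combination with LSH to find pairs in an annulus, appear in \cite{ACPS18}. Lemma~\ref{lem:cover} is the usual range tree decomposition \cite{Ben79}. The stars, the negative-type inequality for average distances, and the use of Markov's inequality and LSH to extract clusters all follow \cite{AZ23}; we prove the forms we need.

The directed exponent $2-\Omega(\eps)$ is due to \cite{JPSWZ26}. We know that paper only through the accounts in \cite{KP26,APSZ26}. We therefore cannot compare its proof with Section~\ref{sec:dir} step by step, and the two may have ideas in common.

\section{Directed Non-metric Steiner Spanners}\label{sec:dir}

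In this section we prove Theorem~\ref{thm:dir}, starting from its version for a single scale. The cost of operations on vectors is dealt with in the reduction, so until then we assume $d=\tO(1)$.

\begin{lemma}[One scale]\label{lem:core}
Let $0<\delta\le1/5$ and $R=(1+\delta)/2$. In expected time $\tO(n^{2-\delta/20})$ we can construct a directed graph $H$ such that, with probability at least $1-n^{-3}$, all $p,q\in P$ satisfy:
\begin{enumerate}
\item[(1)] $\dist_H(p,q)\ge\|p-q\|$;
\item[(2)] if $\|p-q\|\le1/2$, then $\dist_H(p,q)\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Let $\delta=\eps/5$. By the Johnson--Lindenstrauss lemma \cite{DG03}, a random linear map to dimension $O(\delta^{-2}\log n)$ multiplies every distance in $P$ by a factor in $[1,1+\delta]$, with probability $1-1/n$. Apply it, in time $\tO(nd)$, and normalize the distances to lie in $[1,2\Delta]$.\footnote{If the range of distances is not given, sort the values $\langle g,p\rangle$ for a standard Gaussian $g$. With probability $1-O(1/n)$, all ratios $|\langle g,p-q\rangle|/\|p-q\|$ lie in $[n^{-3},n^2]$. The smallest gap and the total spread then give the range up to a factor $n^{O(1)}$, which adds $\tO(1)$ scales.}

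For each of the $\tO(\log\Delta)$ scales $r=(1+\delta)^j$ needed to cover this range, apply Lemma~\ref{lem:core} to $P/(2r)$ and scale the result back. Take the union of these graphs, keeping their Steiner nodes distinct. Cutting a path at its visits to $P$ shows, by (1) and the triangle inequality, that no distance shrinks. By (2), a pair at distance $D\in(r/(1+\delta),r]$ has a path of length at most $(1+\delta)r<(1+\delta)^2D$. The total stretch is less than $(1+\delta)^3\le1+\eps$.

If there are more than $n$ scales, the complete graph meets the bounds. Otherwise all scales succeed with probability $1-n^{-2}$. Restarting whenever the time exceeds twice its expected bound gives the stated size and time.
\end{proof}

\subsection{Algorithm for one scale}

The algorithm uses two primitives. The first is the hash function. Put
\[
\psi(D)=\tfrac12-\tfrac14e^{-D^2/2},\qquad x(p,q)=\psi(\|p-q\|)\in[\tfrac14,\tfrac12].
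\]

\begin{lemma}[Equal and opposite]\label{lem:hash}
For $1<N\le n$ we can sample, in expected time $\tO(|P|)$, a map $F$ from $P$ to strings of signs of a common length, such that for all distinct $p,q\in P$,
\[
\Pr[F(p)=F(q)]=N^{-x(p,q)},\qquad \Pr[F(p)=-F(q)]=N^{x(p,q)-1}.
\]
\end{lemma}
\begin{proof}
Let $u(p)=\cos(\langle g,p\rangle+\theta)$, with $g$ a standard Gaussian vector and $\theta$ uniform in $[0,2\pi]$. For all $p,q$,
\begin{equation}\label{eq:kernel}
\E[u(p)u(q)]=\tfrac12\E\cos\langle g,p-q\rangle=\tfrac12e^{-\|p-q\|^2/2}=1-2x(p,q).
\end{equation}
Round each $u(p)$ independently to a sign $h(p)$ with mean $u(p)$. Then $\Pr[h(p)\ne h(q)]=x(p,q)$ for $p\ne q$. Let $F$ consist of $k$ independent copies of $h$, where $k$ is Poisson with mean $\ln N$. (The empty string is its own opposite.) Now use $\E[z^k]=N^{z-1}$ with $z=1-x(p,q)$ and with $z=x(p,q)$.
\end{proof}

The second primitive covers a biclique with missing edges.

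\begin{lemma}[Biclique cover]\label{lem:cover}
Given $A,B\subseteq P$ and $E\subseteq A\times B$, we can partition $(A\times B)\setminus E$ into products $A'\times B'$ so that $\sum(|A'|+|B'|)$ and the running time are $\tO(|A|+|B|+|E|)$.
\end{lemma}
\begin{proof}
Let $A_1$ be the set of first coordinates of the pairs in $E$. Output $(A\setminus A_1)\times B$, unless it is empty. If $A_1=\emptyset$ or $|B|=1$, we are done. Otherwise split $B$ into halves $B_1,B_2$, and recurse on $(A_1,B_1)$ and $(A_1,B_2)$, giving each call its part of $E$.

The recursion has depth $O(\log n)$. The calls at one depth have disjoint second sets, and hence disjoint parts of $E$. So their sets $A_1$ have total size at most $|E|$, and the first sets at the next depth have total size at most $2|E|$.
\end{proof}

\noindent\textbf{Description of the algorithm.} Let $\alpha=\psi(1/2)$, $\beta=\psi(R)$ and $\gamma=\beta-\alpha$. We have $\gamma\ge\delta/20$, because $\psi'(D)=\frac D4e^{-D^2/2}\ge1/10$ on $[1/2,1]$. Call two distinct points \emph{near} if their distance is at most $1/2$, and \emph{far} if it exceeds $R$. A \emph{bucket} of a hash function is the set of points that take a given value. In this section $N=n$; the next section uses a smaller $N$.

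\begin{enumerate}
\item Sample independent hash functions $F_1,\dots,F_L$ and $G_1,\dots,G_{L'}$ from Lemma~\ref{lem:hash}, where $L=\lceil5N^{\alpha}\ln n\rceil$ and $L'=\lceil5N^{1-\beta}\ln n\rceil$.
\item For each $i$, compute the list
\[
E_i=\{(p,q):\ p\ne q,\ F_i(p)=F_i(q),\text{ and }G_j(p)=-G_j(q)\text{ for some }j\}.
\]
For each $(p,q)\in E_i$, add an edge from $p$ to $q$ of length $\|p-q\|$.
\item For each $i$ and each bucket $X$ of $F_i$, partition $(X\times X)\setminus E_i$ by Lemma~\ref{lem:cover}. For each product $A'\times B'$, add a \emph{star}: a new Steiner node, with edges of length $0$ from $A'$ to it and edges of length $R$ from it to $B'$.
\end{enumerate}

\subsection{One scale correctness: Proof of Lemma~\ref{lem:core}}

\begin{claim}\label{cla:list}
For any $1<N\le n$, Steps 1 and 2 take expected time $\tO(n^2N^{-\gamma})$, which also bounds $\E\sum_i|E_i|$. With probability at least $1-n^{-3}$, every near pair shares a bucket of some $F_i$, and for every $i$ the list $E_i$ contains all far pairs that share a bucket of $F_i$.
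\end{claim}
\begin{proof}
Fix $i$ and $j$. Group the points by the key $(F_i(p),G_j(p))$, and report the pairs between each key $(y,z)$ and the key $(y,-z)$. Two distinct points are reported with probability $N^{-x(p,q)}\cdot N^{x(p,q)-1}=1/N$. So this takes expected time $\tO(n+n^2/N)=\tO(n^2/N)$, and there are $LL'=\tO(N^{1-\gamma})$ choices of $i,j$.

A near pair is equal under no $F_i$ with probability at most $(1-N^{-\alpha})^L\le n^{-5}$. A far pair is opposite under no $G_j$ with probability at most $(1-N^{\beta-1})^{L'}\le n^{-5}$. Take a union bound over the pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Suppose the event in Claim~\ref{cla:list} holds.

\textbf{Property 1.} A path between points of $P$ consists of direct edges, which have their true length, and passages through stars. A passage has length $R$. Its endpoints share a bucket of some $F_i$ and do not form a pair of $E_i$, so they are within distance $R$. The triangle inequality gives (1).

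\textbf{Property 2.} A near pair shares a bucket of some $F_i$. Either it is in $E_i$ and has a direct edge, or it lies in one of the products and has a path of length $R$.

\textbf{Size and running time.} By Lemma~\ref{lem:cover}, Step 3 costs $\tO(nL+\sum_i|E_i|)$. With $N=n$ we have $nL\le nLL'=\tO(n^{2-\gamma})$. By Claim~\ref{cla:list}, the expected total is $\tO(n^{2-\gamma})$.
\end{proof}

\section{Undirected Non-metric Steiner Spanners}\label{sec:undir}

The reduction to one scale did not use directions, so Theorem~\ref{thm:undir} follows from the next lemma.

\begin{lemma}[One scale, undirected]\label{lem:ucore}
Lemma~\ref{lem:core} holds with an undirected graph $H$ and expected time $\tO(n^{2-\delta/160})$.
\end{lemma}

We keep Steps 1 and 2, with $N=n^{1/8}$, and change only Step 3. For nonempty $A,B\subseteq P$, let $\avg(A,B)$ be the mean of $x(p,q)$ over $A\times B$, where $x(p,p)=1/4$, and let $\avg(A)=\avg(A,A)$. Write $\dia(A)$ for the Euclidean diameter. We use two facts about these quantities.

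\begin{claim}\label{cla:facts}
For nonempty subsets of $P$:
\begin{enumerate}
\item[(a)] $\avg(A)+\avg(B)\le2\avg(A,B)$;
\item[(b)] if $\psi(\dia Y)+\psi(\dia Z)\le2\beta$, then $\dia Y+\dia Z\le2R$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Let $u_A$ be the mean of $u$ over $A$. By \eqref{eq:kernel}, $\E[u_Au_B]=1-2\avg(A,B)$. Expand $\E[(u_A-u_B)^2]\ge0$.

(b) Since $\frac14\le\psi(D)\le\frac14+\frac{D^2}8$ and $R\le0.6$, each of the two terms is at most $2\beta-\frac14\le0.34<\psi(1)$. So both diameters lie in $[0,1]$, where $\psi$ is convex. Hence $\psi(\frac12(\dia Y+\dia Z))\le\beta=\psi(R)$.
\end{proof}

\subsection{Computing clusters of small diameter}

We first extract one cluster, using Tur\'an's theorem in its greedy form \cite{HR97}. In a graph with $v$ vertices and $e$ edges, repeatedly taking a vertex of minimum degree and deleting it with its neighbors gives an independent set of size at least $v^2/(v+2e)$.

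\begin{lemma}[One cluster]\label{lem:one}
Let $S\subseteq P$ have $\avg(S)\le a$, and let $\rho\ge1/4$. In expected time $\tO(|S|^3)$ we can find a nonempty $Y\subseteq S$ with
\[
\psi(\dia Y)\le\rho\qquad\text{and}\qquad \frac1{|Y|}\le2\Big(\frac{N^a}{|S|}+N^{a-\rho}\Big).
\]
\end{lemma}
\begin{proof}
Hash $S$ by a fresh function from Lemma~\ref{lem:hash}. Join two points of a bucket if $x(p,q)>\rho$, and let $e(X)$ count the edges in bucket $X$. Put $U=\sum_X|X|^2$ and $V=\sum_X(|X|+2e(X))$. In the best bucket, the greedy algorithm finds an independent set $Y$ with $|Y|\ge U/V$.

We have $\E U\ge\sum_{p,q\in S}N^{-x(p,q)}\ge|S|^2N^{-a}$ by Jensen's inequality, and $\E V\le|S|+|S|^2N^{-\rho}$. So $\lambda=\E V/\E U$ is at most $N^a/|S|+N^{a-\rho}$. The variable $U-V/(2\lambda)$ is at most $|S|^2$ and has mean $\E U/2\ge|S|/2$. It is therefore positive with probability at least $1/(2|S|)$, and then $1/|Y|\le2\lambda$. Repeat until $Y$ meets the stated bound. Each trial takes expected time $\tO(|S|^2)$.
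\end{proof}

To repeat the extraction, we need sets in which no subset has a much larger average.

\begin{lemma}[Decomposition]\label{lem:dec}
In expected time $\tO(|S|^4)$ we can partition $S\subseteq P$ into $O(\log^2n)$ \emph{pieces}, and compute for each piece $A$ a set $\wh A$ with $A\subseteq\wh A\subseteq S$ and $O(\log n)$ partitions of $A$ into \emph{clusters}, with the following property. For each $t\in[0,1/4]$, one of these partitions, $\pi_t(A)$, has
\[
O(|A|N^{-t})+\tO(\sqrt N)
\]
clusters, and each of its clusters $Y$ satisfies $\psi(\dia Y)\le\avg(\wh A)+t$.
\end{lemma}
\begin{proof}
Let $\eta=1/\ln n\le1/2$, so that $N^\eta\le e$. While points of $S$ remain, let $\wh A$ be the set of remaining points, and remove the piece
\[
A=\{p\in\wh A:\ \avg(\{p\},\wh A)\le\avg(\wh A)+\eta\}.
\]
By Markov's inequality $|A|\ge\eta|\wh A|$, so there are $O(\log^2n)$ pieces. By Claim~\ref{cla:facts}(a), every nonempty $S'\subseteq A$ satisfies
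\[
\avg(S')\le2\avg(S',\wh A)-\avg(\wh A)\le\avg(\wh A)+2\eta=:a.
\]

For each multiple $t$ of $\eta$ in $[0,1/4]$, form $\pi_t(A)$ by removing clusters from $A$ one at a time, using Lemma~\ref{lem:one} with this $a$ and $\rho=\avg(\wh A)+t$. Charge $1/|Y|$ to each point of a cluster $Y$. When the $j$-th point from the end is removed, at least $j$ points are still present. So the number of clusters is at most
\[
\sum_{j=1}^{|A|}2\Big(\frac{N^a}j+N^{a-\rho}\Big)=\tO(\sqrt N)+O(|A|N^{-t}).
\]
For other $t$, round down to a multiple of $\eta$, losing a factor of at most $e$. Each partition takes at most $|A|$ calls to Lemma~\ref{lem:one}, which gives the time bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ucore}}

\begin{proof}
Let $M=\lceil N^2\rceil$. For each $i$, split each bucket $X$ of $F_i$ into $\lceil|X|/M\rceil$ sets of size at most $M$, and apply Lemma~\ref{lem:dec} to each set. This divides $X$ into $\tO(n/M)$ pieces. For every ordered pair $A,B$ of pieces of $X$, including $A=B$, let
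\[
t=\beta-\tfrac12\big(\avg(\wh A)+\avg(\wh B)\big)\le\tfrac14 .
\]
If $t\ge0$, partition $A$ and $B$ by $\pi_t(A)$ and $\pi_t(B)$. If $t<0$, partition both into singletons. In either case the number of clusters obeys the bound of Lemma~\ref{lem:dec}. Moreover, all clusters $Y$ of $A$ and $Z$ of $B$ satisfy $\dia Y+\dia Z\le2R$, by Claim~\ref{cla:facts}(b) in the first case and trivially in the second.

For each such $Y$ and $Z$, partition $(Y\times Z)\setminus E_i$ by Lemma~\ref{lem:cover}. For each product $Y'\times Z'$, add a new Steiner node. Join it to $Y'$ by edges of length $\frac12\dia Y$, and to $Z'$ by edges of length $R-\frac12\dia Y\ge\frac12\dia Z$.

\textbf{Correctness.} Suppose the event in Claim~\ref{cla:list} holds. A passage through a Steiner node has length $\dia Y$ between two points of $Y'$, and at least $\dia Z$ between two points of $Z'$. Between $Y'$ and $Z'$ it has length $R$, and its endpoints are not far. So property (1) holds. The sets $Y\times Z$ partition $X\times X$, so property (2) follows as in the directed case.

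\textbf{Size and running time.} The decompositions take expected time $\tO(LnM^3)=\tO(nN^{6.5})=\tO(n^{1.82})$, since $L=\tO(\sqrt N)$. Within this time we also store the averages, the diameters, and the piece and clusters of each point. Each pair of $E_i$ is then handed to its set $Y\times Z$ by table lookup, and these pairs contribute $\tO(\sum_i|E_i|)$ to the cost of Lemma~\ref{lem:cover}. The rest of that cost, for pieces $A,B$, is $\tO(1)$ times
\[
\sum_{Y,Z}(|Y|+|Z|)=O\big(|A||B|N^{-t}\big)+\tO\big((|A|+|B|)\sqrt N\big).
\]
We sum the two terms separately.
\begin{enumerate}
\item By Claim~\ref{cla:facts}(a) and Jensen's inequality,
\[
|A||B|N^{-t}\le|\wh A||\wh B|\,N^{\avg(\wh A,\wh B)-\beta}\le\sum_{p\in\wh A,\,q\in\wh B}N^{x(p,q)-\beta}.
\]
For fixed $i$, each point lies in $O(\log^2n)$ of the sets $\wh A$. So the sum over all buckets of $F_i$ and their pairs of pieces is $\tO(W_i)$, where
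\[
W_i=\sum_{p,q:\ F_i(p)=F_i(q)}N^{x(p,q)-\beta}.
\]
By Lemma~\ref{lem:hash}, each pair of distinct points contributes exactly $N^{-\beta}$ to $\E W_i$, and the diagonal contributes at most $n$. Summing over $i$ gives $\tO(Ln^2N^{-\beta})=\tO(n^2N^{-\gamma})$ in expectation.
\item Each bucket has $\tO(n/M)$ pieces, so the second terms sum to $\tO(L\cdot n\cdot\frac nM\cdot\sqrt N)=\tO(n^2/N)$.
\end{enumerate}
Together with Claim~\ref{cla:list}, the expected time, and hence the expected size, is
\[
\tO\big(n^2N^{-\gamma}+n^2/N+n^{1.82}\big)=\tO(n^{2-\gamma/8})\le\tO(n^{2-\delta/160}).\qedhere
\]
\end{proof}

\end{document}
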